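\documentclass[11pt,fleqn]{article}

\usepackage[left=1.3in,right=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
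\newcommand{\cover}{\mathcal{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tot}{Tot}

\title{A splitting principle for\\coherent analytic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A coherent sheaf on a compact complex manifold $X$ need not have a finite locally free resolution.
We show that it acquires one on an open subset $Y\subseteq X\times\CC^N$ for which pullback from $X$ is split injective in Betti, Hodge, truncated de~Rham, and integral Deligne cohomology.
The same holds for a perfect complex on any complex space, under the necessary condition that its fibres have bounded dimension.
We then prove, without this condition, that Chern classes of perfect complexes are determined by flat pullback, the Whitney formula, and their values on line bundles.
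The space may be non-compact, singular, and non-reduced.
In particular, Green's Chern classes, whose uniqueness on compact manifolds was shown by Hosgood, extend in exactly one way to all complex spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{History and motivation}

On a projective manifold, Chern classes of coherent sheaves are unique for two reasons.
Every coherent sheaf has a finite locally free resolution, and every vector bundle is filtered by line bundles after a pullback that is injective on cohomology \cite{Gro58}.
Voisin showed that the first statement fails for the ideal sheaf of a point on a general complex torus of dimension at least three \cite[Appendix]{Voi02}.

Chern classes of coherent analytic sheaves have therefore been built by other means.
Green used resolutions on the nerve of a cover \cite{Gre80,TT86}, and Hosgood developed this into a simplicial Chern--Weil theory \cite{HosI,HosII}.
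Grivaux used blow-ups to obtain classes in rational Deligne cohomology \cite{Gri10}, and Wu carried this over to rational Bott--Chern cohomology \cite{Wu20}.
There are also constructions by superconnections \cite{Qia16,BSW21,BR23} and by cyclic homology \cite{BNT97,Kel98}.

Our starting point is \cite[Corollary~6.3.2]{HosII}: on \emph{compact complex manifolds}, Green's classes in truncated de~Rham cohomology coincide with any others that commute with pullbacks, satisfy the Whitney formula, and take the usual values on line bundles.
Like the comparison theorem in \cite{BSW21}, it rests on the uniqueness results of Grivaux \cite{Gri10,Gri12}.
There, one blows up until the sheaf is locally free modulo torsion, and treats the torsion by d\'evissage.
Compactness makes the d\'evissage finite, and smoothness makes pullback to the blow-up injective.

This method cannot reach arbitrary complex spaces, because maps from manifolds do not detect their Chern classes.
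For example, a non-zero class $\eta\in H^1(Z,\OO_Z)$ defines a line bundle on $Z\times\operatorname{Spec}\CC[\varepsilon]/(\varepsilon^2)$ that is trivial on every manifold mapping to this space.
Its first Chern class nevertheless has the non-zero component $\eta\,\dd\varepsilon$.

\subsection{Purpose and overview}

We show that the classical argument can be made to work in spite of Voisin's example.
Call a perfect complex \emph{uniform} if the dimensions of its derived fibres are bounded; on a compact space this is automatic.
Our results are as follows.
\begin{enumerate}
\item \emph{A splitting principle} (Theorem~\ref{thm:splitting}).
A uniform perfect complex on a complex space $X$ becomes a bounded complex of vector bundles on some open set $Y\subseteq X\times\CC^N$ for which pullback is split injective in Betti, Hodge, truncated de~Rham, and Deligne cohomology.
Uniformity is necessary, and $Y\to X$ cannot in general be replaced by a flat projective map.
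\item \emph{Uniqueness on every complex space} (Theorem~\ref{thm:uniqueness}).
In each of these cohomologies there is at most one theory of Chern classes for perfect complexes.
We assume neither compactness, smoothness, reducedness, nor uniformity, and we use functoriality only for flat maps between spaces that are flat over the given $X$.
For uniform complexes, submersions suffice.
\item \emph{Green's classes} (Corollary~\ref{cor:main}).
They have exactly one extension from compact manifolds to all complex spaces, and Green's construction computes it for every uniform coherent sheaf on every complex manifold.
\end{enumerate}
The existence statement in the last item comes from cyclic homology and is not new.
Remark~\ref{rem:scope} records what our comparison does not cover.

Section~\ref{sec:prelim} fixes conventions.
Section~\ref{sec:real} contains the main idea.
Local systems of generators of a sheaf need not glue, but suitable \emph{integer linear combinations} of them do.
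Indeed, direct sum makes these combinations into a ring, a local system of generators is idempotent up to nilpotents, and idempotents lift uniquely.
The result is a vector bundle on a space fibred over $X$, in which finite chains play the part that simplices play in Dupont's fibre integration \cite{Dup76}.
This construction is in the spirit of the Kan--Thurston theorem \cite{KT76} and of group completion \cite{MS76}, although it uses neither.

In Section~\ref{sec:splitting} we complexify the fibres and obtain the splitting principle.
Section~\ref{sec:nonuniform} treats non-uniform complexes, using holomorphic cut-off sections on a reducible curve and general position.
Section~\ref{sec:chern} draws the conclusions for Chern classes.

\section{Preliminaries}\label{sec:prelim}

Throughout, complex spaces are Hausdorff, second countable, and finite-dimensional.
They need not be reduced.
A submersion is a map that is locally a projection $X\times\CC^N\to X$, and $\Omega_X^\bullet$ is the de~Rham complex of analytic K\"ahler differentials.

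\subsection{Perfect complexes}

\begin{definition}
A \define{base} is a locally compact separable metrisable space $T$ of finite covering dimension, with a sheaf $\OO$ of commutative rings whose stalks are local.
\end{definition}

Every complex space is a base.
If $T$ is a base and $B\subseteq T\times\RR^N$ is open, with projection $p\colon B\to T$, then we regard $B$ as a base with structure sheaf $p^{-1}\OO$.
If $\dim T\leqslant\ell$, then the following standard facts hold on $T$ and on its open subsets \cite{Eng78}, \cite[II.5]{God58}.
\begin{enumerate}
\item[(D1)] Every open cover has a refinement that is a union of $\ell+1$ families of pairwise disjoint open sets.
It also has a countable, locally finite refinement whose nerve is locally finite and of dimension at most $\ell$.
\item[(D2)] Sheaf cohomology vanishes above degree $\ell$, and the \v{C}ech cohomology of a presheaf is the cohomology of its sheafification.
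\end{enumerate}

\begin{definition}
A \define{perfect complex} on a base is a complex $F$ of $\OO$-modules that is locally quasi-isomorphic to a complex of finite free modules in degrees $[a,b]$, where $a$ and $b$ do not depend on the point.
We then say that $F$ has \define{amplitude} in $[a,b]$.
Writing $\kappa(x)$ for the residue field, we set
\[
\beta(F,x)=\sum_i\dim H^i\big(F_x\otimes^{L}\kappa(x)\big),
\]
and call $F$ \define{uniform} if $\beta(F,-)$ is bounded.
\end{definition}

The amplitude can be read off from the fibres $F_x\otimes^L\kappa(x)$, and their Euler characteristic $\chi(F)$ is locally constant.
The function $\beta(F,-)$ is locally bounded.
Every bounded complex with coherent cohomology on a complex manifold is perfect.

\subsection{The cohomology theories}

Let $\cA(k)$ denote one of the complexes
\[
\ZZ(k)=(2\pi i)^k\ZZ,\qquad
\Omega^k[-k],\qquad
\Omega^{\bullet\geqslant k},\qquad
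\ZZ(k)_{\mathcal D}=\big(\ZZ(k)\to\Omega^0\to\cdots\to\Omega^{k-1}\big),
\]
where the last one starts in degree $0$.
Write $A^{n,k}(X)=\HH^n(X,\cA_X(k))$ and $A(X)=\bigoplus_{n,k}A^{n,k}(X)$.
These are \define{Betti}, \define{Hodge}, \define{truncated de~Rham}, and \define{Deligne} cohomology.
Each has products, Mayer--Vietoris sequences, and a first Chern class $c_1(L)\in A^{2,1}(X)$ for line bundles.
Each $A^{n,k}$ sends disjoint unions to products.

\begin{remark}\label{rem:pbf}
If $E$ is a vector bundle of rank $r$, then $A(\PP(E))$ is free over $A(X)$ on the classes $c_1(\OO(1))^i$ for $0\leqslant i<r$.
The usual proof \cite[\S8]{EV88} does not need $X$ to be smooth.
Indeed, the statement can be checked on direct images, locally on $X$, and reduces by d\'evissage to the sheaves $\ZZ$ and $\Omega^j$.
It then follows from the cohomology of projective space and the decomposition $\Omega^j_{X\times\PP}=\bigoplus_i\Omega_X^{j-i}\boxtimes\Omega^i_{\PP}$.

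We use two consequences.
Pullback to a flag bundle is split injective.
Also, restriction from $X\times\PP^1$ to $X\times\{t\}$ is independent of $t$, which we call \define{$\PP^1$-invariance}.
\end{remark}

\section{Resolutions with real parameters}\label{sec:real}

Throughout this section, $T$ is a base of dimension at most $\ell$.
Up to and including Lemma~\ref{lem:onestep}, $F$ is a complex of $\OO$-modules such that $F^i=0$ for $i>0$, and such that $\cH=\cH^0(F)$ is locally generated by $m$ sections, for some fixed $m$.

\subsection{The groupoid of generators}

\begin{definition}
For $U\subseteq T$ open, the \define{groupoid of generators} $\cR_r(U)$ has as objects the maps $e\colon\OO_U^r\to F^0|_U$ whose composite to $\cH|_U$ is surjective.
A morphism $e\to e'$ is a pair $(g,h)$, with $g\in\mathrm{GL}_r(\OO(U))$ and $h\colon\OO_U^r\to F^{-1}|_U$, such that
\[
e'g=e+\dd_Fh.
\]
Composition is given by $(g',h')\circ(g,h)=(g'g,\,h+h'g)$.
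\end{definition}

\begin{lemma}\label{lem:connected}
Any two objects $e,e'$ of $\cR_r(U)$ are locally isomorphic.
\end{lemma}
\begin{proof}
Let $R=\OO_x$, and choose a surjection $R^n\to\cH_x$ with $n$ minimal.
Any surjection $R^r\to\cH_x$ lifts to a map $R^r\to R^n$.
This lift is surjective by Nakayama's lemma, so it is the standard projection in a suitable basis.
Hence there is some $g\in\mathrm{GL}_r(R)$ for which $e'g-e$ takes values in the image of $\dd_F$, and we lift this difference to obtain $h$.
\end{proof}

For a small category $\mathcal C$, write $C_q(\mathcal C)$ for the free abelian group on the $q$-simplices of its nerve.
Let $\cJ_r$ be the complex of sheaves associated to $U\mapsto C_\bullet(\cR_r(U))$, with $C_q$ in cohomological degree $-q$.
Its terms are flat, and it has an augmentation $\cJ_r\to\ZZ$.

Concatenation of generators gives functors $\cR_r\times\cR_s\to\cR_{r+s}$.
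They are strictly associative, and commutative up to the natural isomorphism given by a permutation matrix.
Composing with the shuffle map gives products $\cJ_r\otimes\cJ_s\to\cJ_{r+s}$ that are associative, and commutative up to chain homotopy.
Adjoining a zero generator gives maps $t\colon\cJ_r\to\cJ_{r+1}$.
On $\HH^0$ we have $x\cdot ty=t(xy)$, and so also $tx\cdot y=t(xy)$, by commutativity.

\begin{definition}
We write $J(U)$ for the commutative ring (not assumed to be unital)
\[
J(U)=\varinjlim_r\HH^0(U,\cJ_r),
\]
where the colimit is taken along $t$.
The augmentations give a ring homomorphism $J(U)\to H^0(U,\ZZ)$, which we call the \define{degree}.
\end{definition}

\subsection{Cycles of degree one}

\begin{lemma}\label{lem:nilpotent}
Every element of $J(U)$ of degree $0$ is nilpotent.
\end{lemma}
\begin{proof}
Represent the element by a morphism $x\colon\ZZ\to\cJ_r$ in the derived category of $U$.
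By Lemma~\ref{lem:connected}, the map $\cH^0(\cJ_r)\to\ZZ$ is injective, so $x$ is locally zero.
By (D1), $x$ vanishes on each member of some open cover $V_0,\ldots,V_\ell$ of $U$.
Thus, for each $j$, it factors through the constant sheaf $\ZZ_{U\setminus V_j}$ on the closed set $U\setminus V_j$.
Then $x^{\ell+1}$ factors through $\bigotimes_j\ZZ_{U\setminus V_j}=0$.
\end{proof}

\begin{lemma}\label{lem:degreeone}
The ring $J(T)$ has an element of degree $1$.
\end{lemma}
\begin{proof}
Suppose that $x\in J(U)$ has degree $1$.
Then $x^2-x$ is nilpotent, by Lemma~\ref{lem:nilpotent}.
The element $y=3x^2-2x^3$ also has degree $1$, and
\[
y^2-y=(x^2-x)^2(4x^2-4x-3).
\]
Iterating, we obtain an idempotent of degree $1$.
Such an idempotent is unique: the difference $u$ of two of them is nilpotent and satisfies $u^3=u$, so $u=0$.

Now suppose that both $J(U)$ and $J(V)$ have elements of degree $1$.
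The corresponding idempotents agree in $J(U\cap V)$.
By Mayer--Vietoris and the exactness of filtered colimits, they come from an element of $J(U\cup V)$, which has degree $1$.

Finally, by (D1), $T$ is a union of $\ell+1$ open sets on each of which $\cR_m$ has an object.
An object defines an element of degree $1$, so we conclude by induction.
\end{proof}

We next put this element into combinatorial form.
For an ordered open cover $\cover=(U_\alpha)$ and a simplex $\sigma$ of its nerve, write $U_\sigma=\bigcap_{\alpha\in\sigma}U_\alpha$.

\begin{lemma}\label{lem:combinatorial}
There exist an integer $r$, a locally finite ordered open cover $\cover$ of $T$, and a countable, locally finite, ordered simplicial complex $\Sigma$ of dimension at most $\ell$, with the following data.
\begin{enumerate}[(i)]
\item For each vertex $v$ of $\Sigma$, an open set $U_v\subseteq T$ and an object $e_v\in\cR_r(U_v)$.
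For each edge $u<v$, an inclusion $U_v\subseteq U_u$ and a morphism $e_u|_{U_v}\to e_v$.
These morphisms satisfy the cocycle condition on each triangle.
\item For each $q$-simplex $\sigma$ of the nerve of $\cover$, a finite integral $q$-chain $z_\sigma$ of $\Sigma$, all of whose vertices $v$ satisfy $U_\sigma\subseteq U_v$.
For $q=0$, the coefficients of $z_\sigma$ sum to $1$.
For $q>0$,
\begin{equation}\label{eq:cycle}
\partial z_\sigma=\sum_{i=0}^q(-1)^iz_{\partial_i\sigma}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Take a class of degree $1$ in some $\HH^0(T,\cJ_r)$.
By (D2), it comes from the bounded subcomplex of $\cJ_r$ in degrees $[-\ell,0]$, and is represented by a \v{C}ech cocycle of presheaf chains.
We may take the cover $\cover$ to be as in the second part of (D1).
After adjusting signs, this cocycle is a family of chains $z_\sigma\in C_q(\cR_r(U_\sigma))$ that satisfies \eqref{eq:cycle} and has augmentation $1$ for $q=0$.

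Let $\cE$ be the category of pairs $(\tau,e)$, where $\tau$ is a simplex of the nerve of $\cover$ and $e\in\cR_r(U_\tau)$.
A morphism $(\tau,e)\to(\tau',e')$ consists of an inclusion $\tau\subseteq\tau'$ and a morphism $e|_{U_{\tau'}}\to e'$.
Let $\cE_\sigma$ be the full subcategory on the pairs with $\tau\subseteq\sigma$.
The restriction functor $\cE_\sigma\to\cR_r(U_\sigma)$ is left adjoint to $e\mapsto(\sigma,e)$, so it is a quasi-isomorphism on chains.
These functors are compatible as $\sigma$ varies, and there are only finitely many \v{C}ech degrees, so they give a quasi-isomorphism of total complexes.
We can therefore find chains $z_\sigma\in C_q(\cE_\sigma)$ with the same two properties.

Let $S$ be the semi-simplicial subset of the nerve of $\cE$ generated by the simplices that occur in these chains, and let $S_\sigma$ be its part lying in the nerve of $\cE_\sigma$.
Then $S$ is countable and of dimension at most $\ell$.
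It is locally finite, because a vertex $(\tau,e)$ can occur only in the finitely many $z_\sigma$ with $\tau\subseteq\sigma$.

Let $\Sigma$ be the second barycentric subdivision of $S$, which is an ordered simplicial complex.
The last-vertex map sends $\Sigma$ to the nerve of $\cE$, and the subdivision of $S_\sigma$ to the nerve of $\cE_\sigma$.
If it sends $v$ to $(\tau,e)$, then we set $U_v=U_\tau$ and $e_v=e$; its values on edges and triangles give the rest of (i).
The subdivided chains satisfy (ii).
\end{proof}

\subsection{Realisation and fibre integration}

\begin{definition}
An open set $B\subseteq T\times\RR^N$ is \define{split} over $T$ if, for every bounded below complex $\mathcal K$ of abelian sheaves on $T$, the map $\mathcal K\to Rp_*p^{-1}\mathcal K$ has a left inverse in the derived category.
\end{definition}

A split set surjects onto $T$, as one sees by taking $\mathcal K$ to be a skyscraper sheaf.
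If $B$ is split over $T$, and $B'$ is split over $B$, then $B'$ is split over $T$.

\begin{lemma}\label{lem:onestep}
There exist a split open set $B\subseteq T\times\RR^{2\ell+1}$, a vector bundle $E$ of constant rank on $B$, and a morphism $E\to p^{-1}F$ in the derived category that is surjective on $\cH^0$.
\end{lemma}
\begin{proof}
Take the data of Lemma~\ref{lem:combinatorial}, and write $\St$ for open stars in $|\Sigma|$.
Set
\[
B_v=U_v\times\St(v),\qquad B^0=\bigcup_vB_v\subseteq T\times|\Sigma|,
\]
and write $p$ also for the projection $B^0\to T$.
A family of the $B_v$ can intersect only if the vertices span a simplex $s=(v_0<\cdots<v_q)$.
The intersection is then $U_s\times\St(s)$, where $U_s=U_{v_q}$.

A morphism $(g,h)\colon e\to e'$ induces an isomorphism of complexes $\Cone(e)\to\Cone(e')$, given on $F^{-1}\oplus\OO^r$ by $(x,y)\mapsto(x-hy,gy)$, and by the identity in the other degrees.
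This is compatible with composition.
So the complexes $p^{-1}\Cone(e_v)$ on the $B_v$ glue to a complex $F'$ on $B^0$.
There is an exact sequence
\[
0\to p^{-1}F\to F'\to E[1]\to0,
\]
where $E$ is the vector bundle whose transition matrices are the $g$.
Since $\cH^0(F')=0$, the connecting morphism $E\to p^{-1}F$ is surjective on $\cH^0$.

We now construct the left inverse on $B^0$.
We may assume that $\mathcal K$ is a complex of injective sheaves.
For an open inclusion $j\colon U\to T$, write $\mathcal K_U=j_*j^{-1}\mathcal K$.
Open stars are contractible.
By homotopy invariance of sheaf cohomology \cite[\S2.7]{KS90}, the \v{C}ech complex of the cover $(B_v)$ therefore gives
\[
Rp_*p^{-1}\mathcal K\simeq\Tot\prod_{s\in\Sigma}\mathcal K_{U_s}.
\]
Write $z_\sigma=\sum_sn_{\sigma,s}s$, and define integration along these chains by
\[
\int_z\colon\Tot\prod_s\mathcal K_{U_s}\longrightarrow\Tot\prod_\sigma\mathcal K_{U_\sigma},
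\qquad
\Big(\int_zc\Big)_\sigma=\sum_sn_{\sigma,s}\,c_s|_{U_\sigma}.
\]
This is well defined because $U_\sigma\subseteq U_s$ whenever $n_{\sigma,s}\neq0$, and it is a chain map by \eqref{eq:cycle}.
The target is the \v{C}ech resolution of $\mathcal K$ for $\cover$.
Since the $0$-chains have augmentation $1$, the composite of $\mathcal K\to Rp_*p^{-1}\mathcal K$ with $\int_z$ is the canonical quasi-isomorphism from $\mathcal K$ to this resolution.

Finally, $|\Sigma|$ embeds as a closed subset of $\RR^{2\ell+1}$, and it is a retract of an open neighbourhood $O$.
Let $B$ be the preimage of $B^0$ in $T\times O$.
Then $B^0$ is a retract of $B$ over $T$.
Restriction to $B^0$ shows that $B$ is split, and we pull $E\to p^{-1}F$ back along the retraction.
\end{proof}

\begin{theorem}\label{thm:real}
Let $F$ be a uniform perfect complex on a base $T$, with amplitude in $[a,b]$.
There is a split open set $B\subseteq T\times\RR^N$ on which $p^{-1}F$ is quasi-isomorphic to a complex of vector bundles in degrees $[a,b]$.
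The integer $N$ depends only on $\dim T$ and $b-a$.
\end{theorem}
\begin{proof}
We shift so that $b=0$, and use induction on $-a$.
If $a=0$, then $F$ is a vector bundle.
Otherwise, truncate so that $F^i=0$ for $i>0$.
By uniformity and Nakayama's lemma, Lemma~\ref{lem:onestep} applies.
On a split open set, we obtain a triangle $E\to F\to F'\to E[1]$ with $\cH^0(F')=0$, where we omit pullbacks from the notation.

The complex $F'$ is uniform and perfect, with amplitude in $[a,-1]$.
On a further split open set it becomes a complex of vector bundles $E^a\to\cdots\to E^{-1}$.
A morphism in the derived category from this complex to $E[1]$ is the same as a map of sheaves $\cH^{-1}(F')\to E$, so it is a chain map.
Thus $F$ is quasi-isomorphic to $E^a\to\cdots\to E^{-1}\to E$.
\end{proof}

\section{The splitting principle}\label{sec:splitting}

\subsection{From real to complex parameters}

Let $X$ be a complex space, let $G=(\CC^\times)^N$, and consider
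\[
X\times G\xrightarrow{\ \mu\ }X\times\RR^N\xrightarrow{\ p\ }X,
\qquad
\mu(x,\zeta)=(x,\log|\zeta_1|,\ldots,\log|\zeta_N|).
\]

\begin{lemma}\label{lem:average}
For each of our four cohomology theories, the pullback map $p^{-1}\cA_X(k)\to R\mu_*\cA_{X\times G}(k)$ has a left inverse $\gamma$ in the derived category of $X\times\RR^N$.
\end{lemma}
\begin{proof}
The map $\mu$ is a trivial bundle with fibre $(S^1)^N$, so $R\mu_*\ZZ=\bigoplus_j(\bigwedge^j\ZZ^N)[-j]$.
For Betti cohomology, we project to the summand $j=0$.

For differential forms, first project $\Omega^\bullet_{X\times G}$ to the relative de~Rham complex $\Omega^\bullet_{X\times G/G}=\pr_X^*\Omega_X^\bullet$.
The fibres of the proper map $\mu$ have a basis of Stein neighbourhoods $V\times R$, where $R$ is a product of annuli.
So coherent sheaves are $\mu_*$-acyclic.
A section of $\pr_X^*\Omega_X^j$ over $V\times R$ is an element of $\Omega_X^j(V)\mathbin{\widehat\otimes}\OO(R)$, and so has a Laurent expansion in $\zeta$ with coefficients in $\Omega_X^j(V)$.
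Taking the constant term commutes with restriction and with the relative differential.
It therefore defines a map of complexes $\mu_*\Omega^\bullet_{X\times G}\to p^{-1}\Omega_X^\bullet$ that is left inverse to pullback.
This gives left inverses for $\Omega^k$, $\Omega^{\bullet\geqslant k}$, and $\Omega^{\bullet<k}$.

For Deligne cohomology we may assume that $k\geqslant1$.
We claim that the left inverses just constructed commute with $\ZZ(k)\to\Omega^{\bullet<k}$.
The composite $R\mu_*\ZZ(k)\to R\mu_*\Omega^{\bullet<k}\to p^{-1}\Omega_X^{\bullet<k}$ factors as
\[
R\mu_*\ZZ(k)\longrightarrow R\mu_*\pr_G^{-1}\OO_G\longrightarrow\CC\longrightarrow p^{-1}\Omega_X^{\bullet<k},
\]
where the middle arrow is the constant term.
By proper base change, the first two arrows are pulled back from $\RR^N$.
Their composite is the inclusion on the summand $j=0$.
It is zero on the other summands, because $H^j(\RR^N,\CC)=0$ for $j>0$.
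This proves the claim.

We can thus complete the two left inverses to a morphism of triangles, obtaining a map $R\mu_*\ZZ(k)_{\mathcal D}\to p^{-1}\ZZ(k)_{\mathcal D}$.
Its composite with pullback is part of an endomorphism of a triangle whose other two components are identities, so this composite is an automorphism.
Composing with its inverse gives $\gamma$.
\end{proof}

\subsection{Global resolutions}

\begin{theorem}\label{thm:splitting}
Let $F$ be a uniform perfect complex on a connected complex space $X$, with amplitude in $[a,b]$.
There is an open set $Y\subseteq X\times\CC^N$, where $N$ depends only on $\dim X$ and $b-a$, whose projection $f\colon Y\to X$ is surjective and such that
\begin{enumerate}[(i)]
\item $f^*F$ is quasi-isomorphic to a complex $E^a\to\cdots\to E^b$ of holomorphic vector bundles of constant rank;
\item $f^*\colon A(X)\to A(Y)$ is split injective in Betti, Hodge, truncated de~Rham, and Deligne cohomology.
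\end{enumerate}
Consequently, there is a surjective submersion satisfying (i) and (ii) for which each $E^i$ has a filtration whose quotients are line bundles.
\end{theorem}
\begin{proof}
Take $B$ as in Theorem~\ref{thm:real}, and set $Y=\mu^{-1}(B)$.
The map $f$ factors through the morphism of ringed spaces $\mu\colon Y\to(B,p^{-1}\OO_X)$, which gives the complex in (i).
Its terms other than $E^a$ have constant rank by construction, and so does $E^a$ because $\chi(F)$ is constant.
In the factorisation
\[
\HH^n(X,\cA_X(k))\longrightarrow\HH^n(B,p^{-1}\cA_X(k))\longrightarrow\HH^n(Y,\cA_Y(k)),
\]
the first map has a left inverse because $B$ is split, and the second has one by Lemma~\ref{lem:average}.
For the last statement, pass to the fibre product of the flag bundles of the $E^i$, and use Remark~\ref{rem:pbf}.
\end{proof}

In particular, if $F$ is a uniform coherent sheaf on a complex manifold, then $f^*F$ has a locally free resolution of length at most $\dim X$.

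\begin{remark}
Uniformity is necessary: if $f$ is surjective and (i) holds, then $\beta(F,-)$ is bounded by the sum of the ranks of the $E^i$.

Moreover, no tower of projective bundles can replace $Y$.
Let $X$ be a general complex torus of dimension at least three, so that every holomorphic vector bundle on $X$ has trivial rational Chern classes \cite[Appendix]{Voi02}.
Let $F$ be the structure sheaf of a point.
Suppose that $f^*F$ has a finite locally free resolution for some flat projective surjection $f$.
Twisting by a high power of a relatively ample line bundle and pushing forward, we obtain a finite locally free resolution of $F^{\oplus m}$ for some $m>0$.
This is impossible, since the top rational Chern class of $F^{\oplus m}$ is non-zero.
\end{remark}

\section{Non-uniform complexes}\label{sec:nonuniform}

\subsection{Additive classes}

\begin{definition}
An \define{additive class over $X$} with values in $A^{n,k}$ is a rule $\phi$ that assigns an element $\phi(F)\in A^{n,k}(Y)$ to each flat map $Y\to X$ and each perfect complex $F$ on $Y$.
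It must commute with pullback along flat maps over $X$, and be additive on distinguished triangles.
\end{definition}

Throughout this section, $\phi$ is an additive class over $X$ that vanishes on line bundles, and $Y$ is flat over $X$.
Our aim is to show that $\phi=0$.

\begin{lemma}\label{lem:uniform}
If $F$ is uniform on each connected component of $Y$, then $\phi(F)=0$.
\end{lemma}
\begin{proof}
We may assume that $Y$ is connected.
Take $f$ as in the last statement of Theorem~\ref{thm:splitting}.
Then $f^*\phi(F)=\phi(f^*F)=0$ by additivity, and $f^*$ is injective.
\end{proof}

\begin{lemma}\label{lem:scattered}
Suppose that the support $Z$ of $F$ lies in a disjoint union $U$ of open subsets of $Y$, on each of which $F$ is uniform.
Then $\phi(F)=0$.
\end{lemma}
\begin{proof}
Let $B=(Y\times\RR)\setminus(Z\times\{0\})$, and note that $Z_+=Z\times(0,\infty)$ is closed in $B$.
Pull $F$ back to $Y\times\{|\zeta|>1\}$, and extend it by zero to a complex $\widetilde F$ on $\mu^{-1}(B)$.
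Its support $\mu^{-1}(Z_+)$ is closed, so $\widetilde F$ is perfect.
Using Lemma~\ref{lem:average}, set
\[
\xi=\gamma\big(\phi(\widetilde F)\big)\in\HH^n(B,p^{-1}\cA_Y(k)).
\]
The map $\gamma$ commutes with restriction to open subsets of $B$.
So $\xi$ vanishes on $B\setminus Z_+$, and by Lemma~\ref{lem:uniform} it also vanishes on $B'=B\cap(U\times\RR)$.

These two open sets cover $B$.
Their intersection is $(U\times\RR)\setminus(Z\times[0,\infty))$, which deformation retracts over $U$ onto $U\times\{-1\}$.
Every class on the intersection is thus pulled back from $U$, and so extends to $B'$.
By Mayer--Vietoris, $\xi=0$.
But the restriction of $\xi$ to $Y\times(0,\infty)$ is $p^*\phi(F)$, whence $\phi(F)=0$.
\end{proof}

\subsection{Holomorphic cut-offs}

A \define{faithful base change} is a flat map that is injective on $A$.
After making one, we keep the same names for the space, for preimages of subsets, and for pullbacks of sheaves and functions.
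The support of a section is the closed set on which its germ is non-zero.

\begin{lemma}\label{lem:cutoff}
Let $K\subseteq U\subseteq Y$, with $K$ closed and $U$ open in $Y$.
After a faithful base change, there is a line bundle $L$ with sections $s$ and $w$ that have no common zero, such that $\supp(s)\subseteq U$ and $w$ vanishes identically near $K$.
\end{lemma}
\begin{proof}
Let $C$ be the nodal curve obtained by attaching two projective lines to $\PP^1$, at $0$ and at $\infty$.
Let $C_0,C_\infty\subseteq C$ be the open sets given by these two lines minus their nodes.
Put $V=Y\setminus K$ and $W=U\cap V$, and consider the open subset
\[
Y'=(U\times C_0)\cup(W\times C)\cup(V\times C_\infty)
\]
of $Y\times C$.
Its projection $f$ to $Y$ is flat.

Let $L$ be the pullback of $\OO(1)$ along the map $C\to\PP^1$ that contracts the attached lines.
Let $w$ and $s$ be the pullbacks of the coordinates that vanish at $0$ and $\infty$, respectively.
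Then $w$ is zero on $U\times C_0$, which contains $f^{-1}(K)$, and $s$ is zero on $V\times C_\infty$, which contains $f^{-1}(Y\setminus U)$.

It remains to show that $f^*$ is injective.
Points of $C_0$ and $C_\infty$ give sections $i_0$ over $U$ and $i_\infty$ over $V$.
Applying $\PP^1$-invariance to the three components of $C$ shows that $i_0^*=i_\infty^*$ on $A(W\times C)$.
Suppose that $f^*\xi=0$.
Then $\xi$ vanishes on $U$ and $V$, so it is the Mayer--Vietoris boundary of some $\theta\in A(W)$.
The boundary of $f^*\theta$ is zero, so $f^*\theta=u-v$ on $W\times C$, for some $u\in A(f^{-1}U)$ and $v\in A(f^{-1}V)$.
Hence $\theta=(i_0^*u)|_W-(i_\infty^*v)|_W$, and so $\xi=0$.
\end{proof}

\begin{lemma}\label{lem:generation}
Let $K\subseteq U\subseteq Y$ be as above, and let $\cG\to\cH$ be a surjection of $\OO_U$-modules.
Suppose that $\cH$ is locally generated by $r$ sections, where $r$ is a locally constant function on $U$.
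After a faithful base change, there are line bundles $M,M'$ on $Y$ with respective sections $w,w'$, and a map
\[
e\colon(M^{-1})^{\oplus r'}|_U\longrightarrow\cG,
\]
where $r'$ is a constant multiple of $r$, such that
\begin{enumerate}[(i)]
\item $ew'=0$, and the zero sets of $w$ and $w'$ lie in $U$;
\item at each $y\in U$, either $e$ generates $\cH_y$, or else $e$ vanishes modulo $\mathfrak m_y$ and $w(y)\neq0$;
\item $e$ generates $\cH_y$ for all $y\in K$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (D1), there is a finite open cover $(V_j)$ of $U$ with maps $e_j\colon\OO_{V_j}^r\to\cG$ that generate $\cH$.
Choose sets $K_j\subseteq V_j$ that are closed in $Y$ and cover $K$.
Applying Lemma~\ref{lem:cutoff} to each pair in turn gives $(L_j,s_j,w_j)$.
Set $M=\bigotimes_jL_j$.
For each set $I$ of indices, consider the section
\[
m_I=\prod_{j\in I}s_j\prod_{j\notin I}w_j
\]
of $M$, and let $w=m_\varnothing$.
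For $j\in I$, the map $m_Ie_j$ extends by zero from $V_j$ to $U$.
We take all these maps as the components of $e$.

Given $y\in U$, let $I=\{j\mid s_j(y)\neq0\}$, so that $m_I(y)\neq0$.
If $I\neq\varnothing$, then $m_Ie_j$ generates $\cH_y$ for any $j\in I$.
This is the case for all $y\in K$.
If $I=\varnothing$, then $w(y)\neq0$ and all components of $e$ vanish modulo $\mathfrak m_y$.

Finally, the closed set $Z=\bigcup_j\supp(s_j)\subseteq U$ contains the support of $e$ and the zero set of $w$.
Applying Lemma~\ref{lem:cutoff} to $Z\subseteq U$ gives a section $w'$ that vanishes near $Z$ and has no zeros outside $U$.
\end{proof}

\subsection{Reduction to the uniform case}

\begin{theorem}\label{thm:additive}
An additive class over a complex space that vanishes on line bundles vanishes on all perfect complexes.
\end{theorem}
\begin{proof}
Let $F$ be a perfect complex on $Y$.
We may assume that $Y$ is connected, so that $\chi=\chi(F)$ is constant.
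Choose a proper continuous function $\rho\colon Y\to[0,\infty)$.
For $i=0,1$, set
\[
K_i=\bigcup_{m\equiv i\bmod2}\rho^{-1}[m,m+1],
\qquad
U_i=\bigsqcup_{m\equiv i\bmod2}\rho^{-1}\big(m-\tfrac13,m+\tfrac43\big).
\]
We call the members of the second union \emph{shells}.
From now on we make faithful base changes freely.
They need not preserve the properness of $\rho$, but they do preserve the property that $\beta(F,-)$ is bounded on each set $\{\rho\leqslant m\}$.
We call a perfect complex with this property \emph{tame}.
By Lemma~\ref{lem:scattered}, $\phi$ vanishes on every tame complex supported in $U_0$ or in $U_1$.

\medskip\noindent\emph{Step 1: shortening the complex.}
Suppose that $F$ has amplitude in $[a,b]$ with $b-a\geqslant2$, and truncate so that $F^j=0$ for $j>b$.
Apply Lemma~\ref{lem:generation} to $K_0\subseteq U_0$ and $F^b\to\cH^b(F)$.
By tameness, we can take $r$ to be constant on each shell.
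Let $E$ be the source of $e$, and let $Q$ be the extension by zero of
\[
E\otimes M'^{-1}\xrightarrow{\ w'\ }E,
\]
placed in degrees $b-1$ and $b$.
The zero set of $w'$ is closed in $Y$ and lies in $U_0$.
So $Q$ is a tame perfect complex, with $\chi(Q)=0$ and $\phi(Q)=0$.

Since $ew'=0$, the map $e$ defines a chain map $Q\to F$.
Its cone $F'$ is tame, has amplitude in $[a,b]$, and has the same values of $\chi$ and $\phi$ as $F$.
Moreover, $\cH^b(F')$ is a quotient of $\cH^b(F)$ that vanishes on $K_0$.
Repeating this for $K_1\subseteq U_1$ kills $\cH^b$ everywhere, and so reduces the amplitude to $[a,b-1]$.
After finitely many such steps and a shift, $F$ has amplitude in $[-1,0]$.

\medskip\noindent\emph{Step 2: a general differential.}
Apply Lemma~\ref{lem:generation} as in Step~1.
We obtain a vector bundle $E^0$ on $U_0$, and a map $E^0\to F$ that is surjective on $\cH^0$ over an open set $U$ with $K_0\subseteq U\subseteq U_0$.
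Over $U$, the homotopy fibre of this map has amplitude in $[0,0]$.
So $F|_U\simeq\Cone(\delta)$ for a map $\delta\colon E^{-1}\to E^0$ of vector bundles, whose ranks are constant on each shell.

Now apply Lemma~\ref{lem:generation} to $K_0\subseteq U$ and $\cG=\cH=\mathcal{H}om(E^{-1},E^0)$, and let $M,M',w,w',e,r'$ denote the new data.
For a vector $\lambda\in\CC^{r'}$, chosen separately on each shell, set
\[
\delta'=\delta w+e(\lambda)\colon E^{-1}\otimes M^{-1}\longrightarrow E^0.
\]
Let $O\supseteq K_0$ be the open set on which $e$ is surjective, and let $\nu=\dim_\CC Y$.

For $y\in O$, the map $\lambda\mapsto\delta'(y)$ is an affine surjection onto a space of matrices.
The matrices whose kernel and cokernel both have dimension greater than $\nu$ form an algebraic subset of codimension at least $(\nu+1)^2>\nu$.
Over each shell, the corresponding pairs $(y,\lambda)$ thus form an analytic subset of $O\times\CC^{r'}$ of dimension less than $r'$.
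Its image in $\CC^{r'}$ has measure zero, and we choose $\lambda$ outside this image.
Then
\begin{equation}\label{eq:bound}
\beta(\Cone(\delta'),y)\leqslant2\nu+|\chi|\quad\text{for all }y\in O.
\end{equation}
For $y\in U\setminus O$, we have $\delta'(y)=\delta(y)w(y)$ with $w(y)\neq0$, so $\beta(\Cone(\delta'),y)=\beta(F,y)$.

\medskip\noindent\emph{Step 3: replacing $\delta$ by $\delta'$.}
Since $ew'=0$, we have $\delta'w'=\delta ww'$.
Let $P$ be the cone of this map.
The octahedral axiom gives distinguished triangles
\[
Q_1\to P\to F|_U\to Q_1[1],
\qquad
Q_2\to P\to\Cone(\delta')\to Q_2[1]
\]
on $U$, where $Q_1$ and $Q_2$ are the cones of multiplication by $ww'$ and by $w'$ on $E^{-1}\otimes M^{-1}\otimes M'^{-1}$.
Their supports are closed in $Y$.
Writing $j\colon U\to Y$ for the inclusion, we thus have $j_!Q_i=Rj_*Q_i$.
These are tame perfect complexes, on which $\phi$ vanishes.

By adjunction, $F|_U\to Q_1[1]$ extends to a map $F\to Rj_*Q_1[1]$.
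Its homotopy fibre $\widetilde P$ restricts to $P$ on $U$.
Again by adjunction, $Q_2\to P$ extends to a map $j_!Q_2\to\widetilde P$, and we let $F'$ be its cone.
Then $\phi(F')=\phi(F)$.
The complex $F'$ is quasi-isomorphic to $\Cone(\delta')$ on $U$, and to $F$ near $Y\setminus U$.
So it is tame, has amplitude in $[-1,0]$, and has Euler characteristic $\chi$.
The function $\beta(F',-)$ satisfies the bound \eqref{eq:bound} on $O\supseteq K_0$, and equals $\beta(F,-)$ elsewhere.

\medskip
Repeat Steps 2 and 3 for $F'$ and $K_1\subseteq U_1$.
At each point, $\beta$ either stays the same or becomes bounded by a new constant, and the latter happens on all of $K_1$.
Since $K_0\cup K_1=Y$, the resulting complex is uniform.
Lemma~\ref{lem:uniform} now gives $\phi(F)=0$.
\end{proof}

\section{From line bundles to perfect complexes}\label{sec:chern}

\subsection{Uniqueness of Chern classes}

\begin{definition}\label{def:theory}
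A \define{theory of Chern classes over $X$} assigns a class $c(F)=1+c_1(F)+c_2(F)+\cdots$, with $c_k(F)\in A^{2k,k}(Y)$, to each flat map $Y\to X$ and each perfect complex $F$ on $Y$, such that
\begin{enumerate}[(a)]
\item $c$ commutes with pullback along flat maps over $X$;
\item $c(F)=c(F')c(F'')$ for every distinguished triangle $F'\to F\to F''\to F'[1]$;
\item $c(L)=1+c_1(L)$ for every line bundle $L$, with the usual first Chern class.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:uniqueness}
Let $X$ be a complex space, and let $A$ be Betti, Hodge, truncated de~Rham, or Deligne cohomology.
\begin{enumerate}[(i)]
\item Any two theories of Chern classes over $X$ coincide.
\item The same holds for theories that are defined only for uniform complexes on submersions $Y\to X$, and satisfy (a) only for submersions.
When $X$ is a manifold, it also holds for such theories defined only on uniform coherent sheaves, with (b) required for short exact sequences.
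\item For a rule that is defined on all complex spaces, commutes with all derived pullbacks, and satisfies (b), condition (c) follows from the case of the bundles $\OO_{\PP^m}(1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $c$ and $c'$ be two theories, and suppose that $c_j=c'_j$ for all $j<k$.
By (b), the difference $c_k-c'_k$ is an additive class.
It vanishes on line bundles by (c), so it is zero by Theorem~\ref{thm:additive}.

(ii) Restrict to a connected component, and pull back along the submersion in the last statement of Theorem~\ref{thm:splitting}.
This loses no cohomology, and afterwards (b) and (c) determine $c(F)$.
If $F$ is a coherent sheaf on a manifold, then $E^\bullet$ is a resolution, so this uses only short exact sequences of uniform coherent sheaves.

(iii) By pullback, (c) holds for every line bundle that is generated by finitely many sections.
Such bundles span $K_0(\PP^l\times\PP^m)$, so $c$ is the usual total Chern class on this group.
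In particular, (c) holds for $\OO(1,-1)$.
Given any line bundle $L$ on $Y$, apply Lemma~\ref{lem:generation} with $K=U=Y$ and $\cG=\cH=L\oplus\OO$.
After a faithful base change, both $L\otimes M$ and $M$ are generated by finitely many sections.
Then $L$ is a pullback of $\OO(1,-1)$, and (c) follows.
\end{proof}

\subsection{Green's classes}

We now take $A$ to be truncated de~Rham cohomology, and recall two known constructions.
In both, we fix the constants so that a line bundle $L$ has Chern character $\exp(c_1(L))$, and pass to Chern classes by Newton's identities.

Green's classes are given by fibre integration of the traces of the simplicial Atiyah classes.
They are well defined for coherent sheaves on paracompact complex manifolds, commute with pullback, and satisfy the Whitney formula \cite[Lemmas~6.1.1 and~6.2.2, Corollary~6.2.5]{HosII}.
On vector bundles they are the usual classes \cite[Lemma~2.5]{Gre80}.

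On any $\CC$-ringed space, there is a natural additive Chern character from perfect complexes to the hypercohomology of the sheafified negative cyclic complex \cite{Kel98}, \cite[\S4.7]{BNT97}.
On a complex space, the map of mixed complexes $a_0\otimes\cdots\otimes a_q\mapsto\frac1{q!}a_0\,\dd a_1\cdots\dd a_q$ sends it to $\prod_k\HH^{2k}(X,\Omega_X^{\bullet\geqslant k})$.
It takes the usual value on $\OO_{\PP^m}(1)$ \cite{Wei97}.

\begin{remark}\label{rem:scope}
Our comparison has two limits.
Firstly, the auxiliary spaces are non-compact even when $X$ is compact.
A theory that is defined only on compact manifolds is therefore still compared with Green's through \cite[Corollary~6.3.2]{HosII}, and we prove nothing about theories defined only on compact singular spaces.
Secondly, we use Green's construction only on manifolds, whereas Section~\ref{sec:nonuniform} passes through singular spaces.
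For a non-uniform sheaf, we thus identify the unique theory below with Green's own classes only over open sets on which the sheaf is uniform, such as the relatively compact ones.
\end{remark}

\begin{corollary}\label{cor:main}
There is exactly one way to assign Chern classes in truncated de~Rham cohomology to all perfect complexes on all complex spaces so that they commute with derived pullback, satisfy the Whitney formula, and take the usual value on each $\OO_{\PP^m}(1)$.
Every theory of Chern classes over a complex space, in this cohomology, is a restriction of this one.
For every uniform coherent sheaf on a complex manifold, compact or not, these are Green's classes.
\end{corollary}
\begin{proof}
The cyclic Chern character gives existence.
Parts (iii) and (i) of Theorem~\ref{thm:uniqueness} give uniqueness and the second assertion.
Part (ii) gives the comparison with Green's classes.
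\end{proof}

\end{document}
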